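\documentclass[12pt]{article}
\title{Definable types in $P$-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Hh}{\mathsf{H}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
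\newtheorem{definition}[theorem]{Definition}

\begin{document}

\maketitle

\begin{abstract}
And\'ujar Guerrero and Johnson proved that definable types in $p$-adically closed fields are coded by real tuples and are generated by chains indexed by the value group. They asked whether their results extend to $P$-minimal fields. We settle the question for both theorems. Generation by chains holds in every $P$-minimal field. Real codes exist in every $P$-minimal field with definable Skolem functions, where we also prove a Marker--Steinhorn theorem. Without Skolem functions, real coding and the Marker--Steinhorn theorem both fail, already for expansions of $\Qp$. The counterexamples answer a question of Cubides Kovacsics and Nguyen, and refute Simon's conjecture that non-forking formulas in dp-minimal theories extend to definable types.
\end{abstract}

\section{Introduction}

An expansion of a $p$-adically closed field is \emph{$P$-minimal} if, in every model of its theory, each definable subset of the field is definable in the field language \cite{HM}. This paper determines how far the structure theory of definable types in \cite{AGJ} extends to such expansions.

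\subsection{Definable types}

The main theorem of And\'ujar Guerrero and Johnson \cite[Theorem~1.1]{AGJ} is that, in a pure $p$-adically closed field, the code $\ulcorner q\urcorner$ of a definable $n$-type $q$ is interdefinable with a real tuple. Their proof works with spaces of polynomials, and they leave the $P$-minimal case open \cite[Section~9]{AGJ}. Zhang \cite[Proposition~18]{Zhang} recently treated types of dimension at most one in $P$-minimal fields with definable Skolem functions, obtaining finite real codes over a named model. Our first result covers all dimensions and names no parameters.

\begin{theorem}[= Theorem~\ref{code}]\label{code0}
In a $P$-minimal theory with definable Skolem functions, the code of every definable type $q\in S_n(K)$ is interdefinable with a real tuple, possibly infinite.
\end{theorem}

This applies, for example, to $\Qp$ with restricted analytic functions \cite{DD,DHM}. The proof combines two results of independent interest. Call $N\succeq K$ \emph{tame} if every element of $N$ that is bounded over $K$ is infinitesimally close to an element of $K$. The first result is a $p$-adic version of the Marker--Steinhorn theorem \cite{MS}. For pure fields, see \cite{Delon,CY}.

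\begin{theorem}[= Theorem~\ref{ms}]\label{ms0}
In a $P$-minimal theory with definable Skolem functions, $\tp(a/K)$ is definable if and only if $\dcl(Ka)$ is a tame extension of $K$.
\end{theorem}

The second needs no Skolem functions. As in \cite{AGJ}, a \emph{$\Gamma$-family} is a decreasing interpretable family $\{X_\gamma\}_{\gamma\in\Gamma}$ of non-empty sets, indexed by the value group.

\begin{theorem}[see Theorem~\ref{gen}]\label{gen0}
In any $P$-minimal theory $T$, every definable type over a model, in real or imaginary variables, is generated by at most $|T|$ many $\Gamma$-families.
\end{theorem}

For pure fields this is \cite[Theorem~1.5]{AGJ}. We also show that, in pure fields, definable types lift along interpretable surjections over every model (Proposition~\ref{lift}). This answers \cite[Question~7.14]{AGJ}.

\subsection{Counterexamples}

One would like to remove Skolem functions from Theorems~\ref{code0} and \ref{ms0} as well. This is impossible.

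\begin{theorem}[= Theorem~\ref{ex1}]\label{ex10}
There is a $P$-minimal expansion of $\Qp$ such that, in every model $K$ of its theory, every element of $K/\Oo$ is the code of a definable $2$-type. Over any small set of real parameters, some of these codes are not interalgebraic with any real tuple.
\end{theorem}

By Theorem~\ref{code0}, this structure has no definable Skolem functions, even with parameters. Cubides Kovacsics and Nguyen found a $P$-minimal structure without Skolem functions on a nonstandard field, and asked whether one exists on $\Qp$ \cite[Question~1]{CN}.

\begin{theorem}[= Theorem~\ref{ex2}]\label{ex20}
There is a $P$-minimal expansion of $\Qp$ with a $\Gamma$-family of subsets of $\Qp^2$ that extends to no definable type. In particular, some type over $\Qp$ is not definable, and some formula that does not fork over $\Qp$ lies in no global $\Qp$-definable type.
\end{theorem}

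Every elementary extension of $\Qp$ is tame, so the Marker--Steinhorn theorem fails here. So does \cite[Theorem~1.6]{AGJ}. Moreover, $P$-minimal theories are dp-minimal. Theorem~\ref{ex20} therefore refutes Simon's conjecture \cite[Conjecture~5.2]{Simon} that, in a dp-minimal theory, a formula that does not fork over a model extends to a type definable over that model. The conjecture was proved by Simon and Starchenko \cite{SS} for a class including the theories with definable Skolem functions, and by Laskowski \cite{Laskowski} for monadically NIP theories.

Both examples are reducts of a new $P$-minimal structure $(\Qp,h)$. The function $h$ is a generic sum of fractional powers of $x$, with positive exponents tending to $0$. As $x\to\infty$, its constant term is hidden behind infinitely many larger terms, and can be changed without changing the theory. The use of generic coefficients to obtain tameness is reminiscent of Le Gal \cite{LeGal}. The idea of passing to a reduct by thickening the graph of a function comes from \cite{CN}.

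\subsection{Outline}

Section~\ref{tools} collects tools. Section~\ref{analysis} proves the positive results. Section~\ref{construction}, which is independent of the previous two, constructs $(\Qp,h)$. Section~\ref{examples} derives the counterexamples.

\subsection{Notation}

We write $v$ for the valuation, $\Gamma$ for the value group, $\Oo$ for the valuation ring and $P_n$ for the non-zero $n$th powers. Elements of the field are \emph{real}, and $\dcl$ and $\acl$ are taken in the field sort. Skolem functions are $0$-definable. A \emph{field type} is a type in the language of fields. We use Macintyre's quantifier elimination \cite{Macintyre} freely.

In Sections~\ref{tools} and \ref{analysis}, $T$ is a complete $P$-minimal theory with monster model $\Mm$, and $K$ is a small model. An element $b$ is \emph{$K$-bounded} if $v(b)\ge\gamma$ for some $\gamma\in\Gamma(K)$, and \emph{$K$-infinitesimal} if $v(b)>\Gamma(K)$. If $b-c$ is $K$-infinitesimal with $c\in K$, we write $c=\st(b)$.

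\section{Tools}\label{tools}

\begin{fact}\label{facts}
The following hold in every $P$-minimal theory.
\begin{enumerate}
\item\label{f-cell} Every definable subset of $K$ is a Boolean combination of sets $v(x-a)\ge v(b)$ and $x-a\in\lambda P_n$ \cite{Denef}.
\item $\acl$ has the exchange property \cite{HM}.
\item $T$ is dp-minimal (by \cite{DGL}), so $\Mm^n$ has dp-rank $n$ \cite{KOU}.
\item Every definable subset of $\Gamma(K)^n$ is definable in the ordered group $\Gamma(K)$ \cite[Theorem~6]{Cluckers}.
\item\label{f-nest} A nested $\Gamma$-indexed definable family of non-empty closed bounded subsets of $K$ has non-empty intersection \cite[Theorem~A]{CD}.
\item\label{f-rel} Every definable subset of $K\times\Gamma(K)^n$ is definable in the pure valued field \cite[Theorem~C]{CD}.
\end{enumerate}
\end{fact}

\begin{lemma}\label{cosets}
Suppose $\tp(a/K)$ is definable, where $a$ may be imaginary. Let $F(x,y)$ be a $K$-definable function to $\Gamma$. Then the values $F(a,c)$, for $c$ in $K$, lie in finitely many cosets of $\Gamma(K)$.
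\end{lemma}

\begin{proof}
The relation $F(a,c)-F(a,c')\in\Gamma(K)$ is a definable equivalence relation on tuples from $K$. Extending the type by its definition, we may assume that $K$ is $\aleph_1$-saturated. The number of classes is then finite or uncountable. So it suffices to show that the values span a finite-dimensional subspace of the $\Qq$-vector space $\Gamma(\Mm)/\Gamma(K)$.

Take a real $n$-tuple $b$ with $a\in\dcl^\eq(b)$. Suppose $m$ of the values are independent, and write them as $f(b)$ for a $K$-definable $f:\Mm^n\to\Gamma^m$. The image of $f$ is Presburger definable over $\Gamma(K)$. By quantifier elimination it contains $f(b)+(d\Zz)^m$ for some $d\ge1$. Hence it has dp-rank $m$, and $m\le n$.
\end{proof}

The next argument is a variant of those in \cite[Section~2]{Johnson} and \cite[Lemma~6]{Zhang}.

\begin{lemma}\label{accum}
Suppose $\tp(a/K)$ is definable. Let $W\subseteq\Mm$ be closed, bounded and $K$-definable, and let $\Delta$ be a $Ka$-definable set meeting $W$. Then there is $z\in W(K)$ such that every $K$-ball around $z$ meets $\Delta$.
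\end{lemma}

\begin{proof}
For $\delta\in\Gamma(K)$, let $W_\delta$ be the set of $z\in W(K)$ such that the ball $v(x-z)\ge\delta$ meets $\Delta\cap W$. This is a nested definable family of closed bounded sets, and some member is non-empty. A $K$-ball is a finite union of $K$-balls of the next radius, and a $K$-ball meeting $W$ meets $W(K)$. So $W_\delta\neq\varnothing$ implies $W_{\delta+1}\ne\varnothing$. By definable induction in $\Gamma(K)$, every $W_\delta$ is non-empty. Apply Fact~\ref{facts}(\ref{f-nest}).
\end{proof}

\section{Analysis of definable types}\label{analysis}

\subsection{Generation by $\Gamma$-families}

\begin{theorem}\label{gen}
Let $K_0\preceq K$, and let $q=\tp(a/K)$ be $K_0$-definable, where $a$ may be imaginary. Then $q$ is generated by $q\restriction K_0$ together with the $\Gamma$-families
\[
\{f(x)\ge\gamma\}_{\gamma\in\Gamma(K)},
\]
where $f$ ranges over the $K_0$-definable functions to $\Gamma$ with $f(a)>\Gamma(K)$.
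\end{theorem}

Theorem~\ref{gen0} follows by taking $|K_0|\le|T|$ and viewing formulas as constant families.

\begin{proof}
Let $a'$ satisfy the listed formulas. We prove by induction on the length of a real tuple $c$ from $K$ that $a'\equiv_{K_0c}a$. So let $A=K_0c$ and assume $a'\equiv_A a$.

First we show that, for every $A$-definable function $f$ to $\Gamma$,
\begin{equation}\label{infty}
f(a)>\Gamma(K)\implies f(a')>\Gamma(K).
\end{equation}
Write $f(x)=F(x,c)$ with $F$ definable over $K_0$. The equivalence relation in Lemma~\ref{cosets} is $K_0$-definable with finitely many classes, so $c$ is equivalent to a tuple $c_0$ from $K_0$. Then $F(a,c_0)>\Gamma(K)$, and hence $F(a',c_0)>\Gamma(K)$. The formula $2f(x)\ge F(x,c_0)$ is over $A$ and holds of $a$, so it holds of $a'$. This proves (\ref{infty}).

Let $\varphi(x,y)$ be a formula over $A$, with $y$ a single field variable, and let $d\varphi(y)$ be its definition for $q$. Put
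\[
\Delta(x)=\{y:\neg(\varphi(x,y)\leftrightarrow d\varphi(y))\}.
\]
We know that $\Delta(a)\cap K=\varnothing$, and must show that $\Delta(a')\cap K=\varnothing$. We may assume $\Delta(a)\neq\varnothing$.

Let $Z$ be the $A$-definable set of $z\in K$ such that every $K$-ball around $z$ meets $\Delta(a)$. Write $\Delta(a)$ as in Fact~\ref{facts}(\ref{f-cell}), with centers $a_1,\dots,a_m\in\Mm$. If $z\in K$ is not the standard part of any $a_i$, then all the defining conditions are constant on some $K$-ball around $z$. That ball misses $\Delta(a)$, since $z$ does. Thus $Z$ is finite.

Put
\[
W_\gamma=\{y: v(y)\ge-\gamma\text{ and }v(y-z)\le\gamma\text{ for all }z\in Z\}.
\]
Let $f(x)$ be the least $\gamma\ge0$ such that $\Delta(x)$ meets $W_\gamma$, or $0$ if there is none. By Lemma~\ref{accum}, $f(a)>\Gamma(K)$. By (\ref{infty}), $f(a')>\Gamma(K)$, so $\Delta(a')$ misses $K\setminus Z$. It also misses $Z$, because $a'\equiv_Aa$.
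\end{proof}

\subsection{Tame extensions and real codes}

In this subsection $T$ has definable Skolem functions. We write $K\langle a\rangle$ for the model $\dcl(Ka)$. Lemma~\ref{cosets} will play the role of the finite list of slopes in \cite[Lemma~17]{Zhang}.

\begin{theorem}\label{ms}
For a finite real tuple $a$, the type $\tp(a/K)$ is definable if and only if $K\langle a\rangle$ is tame over $K$.
\end{theorem}

\begin{proof}
If the type is definable, apply Lemma~\ref{accum} with $\Delta$ a singleton to get tameness.

For the converse we use induction on the length of the tuple. Suppose $\tp(a/K)$ is definable, $b$ is a singleton outside $L=K\langle a\rangle$, and $N=L\langle b\rangle$ is tame over $K$. Then $\Gamma(K)$ is convex in $\Gamma(N)$. Let $w$ be the valuation on $N$ with values in $\Gamma(N)/\Gamma(K)$. Write $x\sim y$ if $w(x-y)>w(x)$. In that case $x$ and $y$ have the same valuation and lie in the same coset of each $P_n$.

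By Fact~\ref{facts}(\ref{f-cell}), compactness and Skolem functions, it suffices to show that the conditions
\begin{equation}\label{atoms}
v(b-f_c)\ge v(g_c),\qquad b-f_c\in\lambda P_n
\end{equation}
on a tuple $c$ from $K$ are definable. Here $f_c=f(a,c)$ and $g_c=g(a,c)$ for $K$-definable functions $f,g$.

By Lemma~\ref{cosets}, the values $w(f_c-f_{c'})$ and $w(g_c)$ form a finite set $S$, and each value is taken on a definable set of parameters. If $w(b-f_c)<w(b-f_{c'})$, then $w(b-f_c)\in S$. So $w(b-f_c)$ attains a maximum, say at $c_0$. Put $d=b-f_{c_0}$ and $e_c=f_{c_0}-f_c$, so that $b-f_c=d+e_c$.

Suppose $w(d)=w(d_0)$ for some $d_0\in L$. Then $d'=\st(d/d_0)d_0$ lies in $L$ and $d'\sim d$. By maximality, $b-f_c\sim d'+e_c$ for all $c$. So (\ref{atoms}) is equivalent to a condition on $(a,c)$, and is definable.

Otherwise $w(d)\notin S$. Then $b-f_c\sim e_c$ if $w(e_c)<w(d)$, and $b-f_c\sim d$ if $w(e_c)>w(d)$. Also, $v(d)\ge v(g_c)$ exactly when $w(d)>w(g_c)$. These comparisons are definable in $c$ because $S$ is finite. So (\ref{atoms}) is again definable.
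\end{proof}

\begin{theorem}\label{code}
If $q\in S_n(K)$ is definable, then $\ulcorner q\urcorner$ is interdefinable with a real tuple of length at most $|T|$.
\end{theorem}

\begin{proof}
Let $a$ realize $q$. Let $K_0$ be the smallest definably closed subset of $K$ that contains the standard part of every $K$-bounded element of $K_0\langle a\rangle$. It is built in $\omega$ steps and is a model of size at most $|T|$. For $0$-definable $F$, the element $\st F(a,c)$ is definable from $c$ and $\ulcorner q\urcorner$. Hence $K_0\subseteq\dcl^\eq(\ulcorner q\urcorner)$. It remains to show that $q$ is $K_0$-definable.

By construction, $K_0\langle a\rangle$ is tame over $K_0$. So $q\restriction K_0$ is definable by Theorem~\ref{ms}. Let $q'$ be its $K_0$-definable extension to $K$. We check that $a$ satisfies the generators of $q'$ given by Theorem~\ref{gen}.

Let $f$ be one of the functions there. Then $f(a)>\Gamma(K_0)$. By Skolem functions, $f(a)=v(b)$ for some $b\in K_0\langle a\rangle$. The standard part of $b$ over $K$ lies in $K_0$, so it must be $0$. Hence $f(a)>\Gamma(K)$. Thus $q=q'$.
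\end{proof}

\subsection{Lifting over arbitrary models}

\begin{proposition}\label{lift}
Let $K\equiv\Qp$ be a pure field and let $\pi:X\to Y$ be an interpretable surjection. Every definable type $r\in S_Y(K)$ is the pushforward of a definable type in $S_X(K)$.
\end{proposition}

\begin{proof}
We use two results of \cite{AGJ}. Global definable types lift along interpretable surjections (Theorem~1.10). Every interpretable subfamily of a definable type is refined by a $\Gamma$-family in the type (Proposition~7.5).

Call a $\Gamma$-family $\{X_\gamma\}$ in $X$ \emph{compatible} if $\pi(X_\gamma)\in r$ for all $\gamma$. Suppose we are given a compatible family over $K$ and a formula $\varphi(x,z)$. Let $\gamma$ realize a global definable type at $+\infty$, and let $y$ realize the definable extension of $r$ to $\Mm\gamma$. Lift $\tp(y,\gamma/\Mm)$ to the set $\{(x,\gamma):x\in X_\gamma\}$. This gives a global definable lift of $r$ containing every $X_\gamma$.

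That lift contains a $\Gamma$-family which refines $\{X_\gamma\}$ and decides every instance of $\varphi$. This family is compatible. All these properties are first-order over $K$ in its parameters, so there is such a family over $K$.

Start with the constant family $X$ and treat the countably many formulas in turn. The resulting families generate a complete definable type over $K$. By compatibility, its pushforward is $r$.
\end{proof}

\section{A $P$-minimal expansion of $\Qp$}\label{construction}

Fix a $(2^{\aleph_0})^+$-saturated nonstandard extension of the superstructure over $\Cp$. \emph{Small} now means of size at most $2^{\aleph_0}$. Put $M={}^*\Qp$ and $\Omega={}^*\Cp$. Let $\Dd$ and $\mm$ be the closed and open unit discs of $\Omega$. Integers and multi-indices are standard unless we say otherwise. We write $x\approx y$ if $|x-y|$ is infinitesimal. Let $w$ be the valuation on $\Omega$ whose valuation ring consists of the elements of finite absolute value. On $M$, it has residue field $\Qp$ and divisible value group.

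An \emph{analytic} function on a disc or polydisc is an internal convergent power series. On $\Dd^n$, the supremum norm $\|f\|$ is attained and equals the largest absolute value of a coefficient. The monomials achieving it are \emph{dominant}. We use, by transfer, Weierstrass preparation, the convexity of $\log\|f\|$ in the logarithm of the radius, and the fact that $f(\Dd^n)$ is the closed disc with center $f(0)$ and radius $\|f-f(0)\|$.

The proof of $P$-minimality is a back-and-forth argument in the style of Ax, Kochen and Ershov.

\subsection{The function $h$}

We make the following definitions in $\Cp$ and keep the same symbols for their nonstandard extensions. Let $U=\Qp^\times(1+\mm)$, a disjoint union of open discs $x(1+\mm)$. Fix a prime $\ell>p$ and put
\[
n_k=\ell^{k^2},\qquad \epsilon_k=k/n_k\qquad(k\ge1).
\]
Note that $\epsilon_{k+1}<1/n_k$.

For $x\in U$, let $j_k(x)$ be the integer $j\in[0,n_k)$ with $n_k\mid v(p^jx)$. Let $\rho_k(x)$ be the unique $n_k$th root of $p^{j_k(x)}x$ in $U$. The map $\rho_k$ is injective on each fiber of $j_k$, and is an analytic isomorphism from $x(1+\mm)$ to $\rho_k(x)(1+\mm)$. For a tuple $c=(c_{ij})_{1\le i\le k,\,0\le j<n_k}$, put
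\[
e_k^c(x)=\begin{cases}\sum_{i=1}^k c_{i,j_k(x)}\,\rho_k(x)^i&\text{if }|x|\ge p^{n_k},\\ 0&\text{otherwise.}\end{cases}
\]
Choose such tuples $c_1,c_2,\dots$ in $\Zp$, with all their entries jointly algebraically independent over $\Qq$. Define
\[
h=\sum_{k\ge1} e_k^{c_k},\qquad h_k^c=\sum_{l<k}e_l^{c_l}+e_k^c,\qquad h_k=h_k^{c_k}.
\]
The first sum is finite on each disc.

Call an internal function on $U$ \emph{$M$-analytic} if on each disc $x(1+\mm)$, with $x\in M^\times$, it is given by a power series about $x$ with coefficients in $M$. Let $\mathcal N_k$ be the internal set of $M$-analytic $g$ such that
\[
g(x)=h(x)\text{ for }|x|<p^{n_k},\qquad |g(x)-h(x)|\le|x|^{\epsilon_k}\text{ for all }x\in U.
\]
These sets decrease with $k$. We have $h_k\in\mathcal N_{k+1}$, and $h_k^c\in\mathcal N_k$ whenever $c\approx c_k$ is in $M$.

\begin{definition}
A function is \emph{admissible} if it lies in $\mathcal N_k$ for every standard $k$. It is \emph{regular} if it is admissible, or equals $h_k^c$ with $k$ standard and $c$ in $M$.
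\end{definition}

For example, if $R$ is infinite and $\eta\in M\cap\Dd$, then $h+\eta\mathbf 1_{|x|>R}$ is admissible.

\begin{lemma}\label{interp}
Let $g$ be admissible, $X\subseteq U$ finite and $n\ge0$. For all large $k$ there is $c\approx c_k$ in $\Omega$ such that $h_k^c$ and $g$ agree to order $n$ on $X$. If $X\subseteq M$, we can take $c$ in $M$.
\end{lemma}

\begin{proof}
Points of finite absolute value impose no condition once $k$ is large, so discard them. We can treat each fiber of $j_k$ separately, using $y=\rho_k(x)$ as a coordinate. On the discs meeting $X$, the function $G=(g-h_k)/\rho_k$ satisfies
\[
|G|\le p\,|x|^{\epsilon_{k+1}-1/n_k}\le\eta
\]
for some infinitesimal $\eta$. It suffices to find a polynomial $P(y)$ of degree less than $(n+1)|X|$, with coefficients bounded by $\eta$, that agrees with $G$ to order $n$ at the points $y_i\in\rho_k(X)$. For $k\ge(n+1)|X|$ we then add its coefficients to $c_k$.

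Group the $y_i$ by the discs $\Delta_\nu=\omega_\nu(1+\mm)$ containing them, and put
\[
R_\nu(y)=\prod_{y_i\notin\Delta_\nu}(1-y/y_i)^{n+1}.
\]
This polynomial has integral coefficients, and $|R_\nu|\ge1$ on $\Delta_\nu$. So $G/R_\nu$, as a series in $y/\omega_\nu-1$, has coefficients bounded by $\eta$. Let $T_\nu$ be its Hermite interpolation polynomial at the points in $\Delta_\nu$. This is a remainder modulo a monic polynomial with roots in $\mm$, so it obeys the same bound. As $|\omega_\nu|\ge1$, the bound also holds in the variable $y$. Take $P=\sum_\nu R_\nu T_\nu$.
\end{proof}

\subsection{Terms}

Let $\Lambda=p^{\Zz}(1+p^2\Zp)$, a $0$-definable subgroup of finite index in $\Qp^\times$. The group $\Lambda(1+p^2\mm)$ is torsion-free. Given $n$, choose $e$ so that the binomial series for the $n$th root maps $1+p^e\mm$ into $1+p^2\mm$. We obtain a root function
\[
r_n:\{\lambda^n:\lambda\in\Lambda\}(1+p^e\mm)\to\Lambda(1+p^2\mm).
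\]

Fix an $M$-analytic $g$. The \emph{primitives} are the partial functions $1/x$, $r_n$, $\rho_k$ and the derivatives $g^{(m)}$ for $m\ge0$. Put $e=0$ for primitives other than $r_n$. If $\varphi$ is a primitive and $s$ is analytic on $\Dd^n$, then $\varphi\circ s$ is defined on all of $\Dd^n$ exactly when
\begin{equation}\label{domain}
s(0)\in\dom\varphi\quad\text{and}\quad\|s-s(0)\|<|p^es(0)|.
\end{equation}
This follows from the description of $s(\Dd^n)$ as a disc.

\emph{Terms} are built from variables and rational constants using $+$, $\times$, primitives, and an operator $\Hh$ that binds a variable. They denote internal partial functions on $\Omega$. Sums, products and compositions are defined only when all their parts are. The term $\Hh z.s(y,z)$ is defined at $y$ if $s(y,z)$ is defined and lies in $\mm$ for every $z\in\Dd$. Its value is the unique $z\in\Dd$ with $s(y,z)=z$. We write $t^g$ to indicate the dependence on $g$. An \emph{$A$-term} is a term with parameters from $A$.

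The following two properties are proved together by induction on terms.
\begin{itemize}
\item If $t(y,\cdot)$ is defined on a closed polydisc around $0$, it is analytic there. Its coefficients are in $M$ if $y$ is.
\item There are terms $\partial_it$, defined wherever $t$ is, that give its partial derivatives.
\end{itemize}
For $t=\Hh z.s$, the function $s$ is analytic of norm less than $1$, hence a contraction in $z$. So the fixed point exists, is unique and is analytic, and $\partial_it=\partial_is/(1-\partial_zs)$ evaluated at $z=t$. The other cases are immediate. In particular, the Taylor coefficients $t_\alpha(y)$ of $t(y,\cdot)$ at $0$ are terms.

\begin{lemma}\label{local}
Suppose $t^g(y)$ is defined. There are an integer $n$ and a finite set $X\subseteq U$, consisting of values of terms at $y$, with the following properties.
\begin{enumerate}
\item If $g'$ is $M$-analytic and agrees with $g$ to order $n$ on $X$, and $t^{g'}(y)$ is defined, then $t^{g'}(y)=t^g(y)$.
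\item If $h_k^c$, with $c$ in $\Omega$, agrees with $g$ to order $n$ on $X$, then $t^g(y)$ is algebraic over $\Qq(y,c_1,\dots,c_{k-1},c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluate $t$ at $y$, giving each bound variable the value of its fixed point. Let $X$ be the set of arguments at which some $g^{(m)}$ is evaluated, and let $n$ exceed all the $m$ that occur. Part (1) follows by induction, using uniqueness of fixed points.

For (2), let $D$ be a derivation of $\Omega$ that kills $c_1,\dots,c_{k-1},c$. The equations $\rho_l(x)^{n_l}=p^jx$ show that $D$ obeys the chain rule for $h_k^c$ and its derivatives. Hence $D(g^{(m)}(x))=g^{(m+1)}(x)Dx$ for $x\in X$ and $m<n$. By induction, $D(t(y))=\sum_i\partial_it(y)Dy_i$. For $\Hh$, apply $D$ to $z=s(y,z)$ and use $1-\partial_zs\ne0$. So every derivation that kills the field in (2) kills $t(y)$. In characteristic $0$, this gives algebraicity.
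\end{proof}

\subsection{Bounds on degrees}

In this subsection $g$ is regular.

\begin{lemma}\label{rank}
Let $\Qp\subseteq\Omega_0\subseteq\Omega$ be a field on which $w$ is trivial, and let $y\in\Omega^n$. Consider the non-zero values of $\Omega_0$-terms at $y$. Their $w$-values span a finite-dimensional $\Qq$-vector space, of dimension at most $n$ if $g$ is admissible.
\end{lemma}

\begin{proof}
For $g=h_k^c$, use Lemma~\ref{local}(2) and Abhyankar's inequality. Suppose $g$ is admissible. Take finitely many values, with parameters in a finitely generated field $F\subseteq\Omega_0$. Since $F$ has finite transcendence degree, $c_k$ is algebraically independent over $F_k=F(c_1,\dots,c_{k-1})$ for all large $k$. By Lemmas~\ref{interp} and \ref{local}, for large $k$ the values are algebraic over $F_k(c,y)$ for some $c\approx c_k$.

If $P$ is a non-zero polynomial over $F_k$, then $P(c)\approx P(c_k)\in\Omega_0^\times$. So $w$ is trivial on $F_k(c)$, and Abhyankar's inequality applies again.
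\end{proof}

\begin{lemma}\label{degree}
Let $y$ be a tuple in $\Omega$. Suppose $f=t(y,\cdot)$ is non-zero and defined on the polydisc of radius $p^\delta$, where $\delta>0$ is a standard rational. Then every dominant monomial of $f$ on $\Dd^n$ has standard degree.
\end{lemma}

\begin{proof}
Suppose one has nonstandard degree $d$. Restrict $f$ to a line through a point where its homogeneous part of degree $d$ attains its norm. We may thus assume $n=1$.

Choose uncountably many reals $\alpha\in(0,\delta)$ that are $\Qq$-linearly independent together with $1$. For each, choose $u_\alpha\in\Omega$ such that $\log_p|u_\alpha|$ has standard part $\alpha$ and $|f(u_\alpha)|$ is the norm of $f$ on the disc of radius $|u_\alpha|$. Distinct monomials in the $u_\alpha$, with any coefficients from $\Qp^\times$, have distinct absolute values. So $w$ is trivial on the field generated by the $u_\alpha$ over $\Qp$.

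For $\alpha<\alpha'$, convexity gives $|f(u_{\alpha'})/f(u_\alpha)|\ge|u_{\alpha'}/u_\alpha|^d$, which is infinite. So there are uncountably many distinct values $w(f(u_\alpha))$. This contradicts Lemma~\ref{rank}.
\end{proof}

\begin{lemma}\label{over}
Let $y$ be a tuple in $M$, and suppose $t(y,\cdot)$ is defined on $\Dd^n$.
\begin{enumerate}
\item It is defined on the polydisc of radius $p^\delta$ for some standard $\delta>0$. Hence its norm is attained by a coefficient of standard degree.
\item There is a standard $d$ such that, for every $x\in\Dd$, the norm of $t(y,x,\cdot)$ on $\Dd^{n-1}$ is attained by a coefficient of degree at most $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $f$ is an $M$-term defined on a polydisc of standard radius greater than $1$. Apply Lemma~\ref{degree} at an intermediate radius. We get a standard $d$ such that, for all small $\delta$, the norm of $f$ at radius $p^\delta$ is at most $p^{d\delta}\|f\|$. If $\|f\|<|a|$ with $a\in M$, then $\|f\|\le|pa|$. So the strict inequality persists at radius $p^\delta$ for some standard $\delta>0$.

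Part (1) now follows by induction. Take $f=s-s(0)$ for $t=\varphi(s)$, and $f=s$ for $t=\Hh z.s$.

For (2), the least degree attaining the norm is an internal function of $x$. Its values are standard by (1) and Lemma~\ref{degree}, so it has a standard bound.
\end{proof}

For tuples $y$ in $M$, we obtain the following \emph{coefficient tests}, in which $\alpha$ ranges over standard multi-indices.
\begin{itemize}
\item $\varphi(s)(y,\cdot)$ is defined on $\Dd^n$ iff $s(y,\cdot)$ is, $s_0(y)\in\dom\varphi$, and $|s_\alpha(y)|<|p^es_0(y)|$ for all $\alpha\neq0$.
\item $(\Hh z.s)(y,\cdot)$ is defined on $\Dd^n$ iff $s(y,\cdot)$ is defined on $\Dd^{n+1}$ and $|s_\alpha(y)|<1$ for all $\alpha$.
\end{itemize}

\subsection{Partial isomorphisms}

A subfield $A\subseteq M$ is \emph{$g$-closed} if it contains the values of all terms at tuples from $A$. Such a field is henselian. Indeed, if $P$ and $a$ are integral, $|P(a)|\le|p^2|$ and $|P'(a)|=1$, then
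\[
a+p\cdot\Hh z.\Bigl(z-\frac{P(a+pz)}{pP'(a)}\Bigr)
\]
is a root of $P$. The functions $r_n$ make $v(A^\times)$ a $\Zz$-group. So $A$ is an elementary subfield of $M$. We write $\cl(X)$, or $\cl_g(X)$, for the set of values of terms at tuples from $X\cup\Qp$. It is the least $g$-closed field containing $X\cup\Qp$.

\begin{lemma}\label{criterion}
Let $g,g'$ be regular and let $A$ be $g$-closed. Let $\sigma:A\to M$ be an elementary embedding of fields with $\sigma(g^{(m)}(x))=g'^{(m)}(\sigma x)$ for all $m$ and $x\in A^\times$. Then, for all terms $t$ and tuples $a$ in $A$,
\begin{equation}\label{iso}
t^g(a)\text{ is defined}\iff t^{g'}(\sigma a)\text{ is defined},
\end{equation}
and $\sigma$ sends the first value to the second.
\end{lemma}

\begin{proof}
We show by induction on $t$ that $t^g(a,\cdot)$ is defined on $\Dd^n$ iff $t^{g'}(\sigma a,\cdot)$ is, and that $\sigma$ then respects their standard Taylor coefficients at all points of $(A\cap\Dd)^n$. Definedness transfers by the coefficient tests. The Taylor series of $\varphi(s)$ is a formal composite of series respected by $\sigma$. For $\Hh z.s$, the fixed point lies in $A$, and by induction $\sigma$ sends it to the fixed point on the other side. The remaining coefficients are obtained by implicit differentiation.
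\end{proof}

\textbf{For the rest of the section, $g$ and $g'$ are admissible, and closed fields are small and contain $\Qp$.}

A \emph{partial isomorphism} from $g$ to $g'$ is a field embedding $\sigma:A\to M$ over $\Qp$, with $A$ $g$-closed, that satisfies (\ref{iso}) and preserves values of terms. Two remarks will be useful. First, any map on $X\cup\Qp$ that fixes $\Qp$ and satisfies (\ref{iso}) extends uniquely to a partial isomorphism on $\cl(X)$. This is because a defined term $t$ vanishes exactly when $1/t$ is undefined. Second, partial isomorphisms preserve definedness on polydiscs, because $t(y,\cdot)$ is defined on $\Dd$ exactly when $\Hh z.(0\cdot t(y,z))$ is defined.

Call a tuple \emph{independent} over a field $A$ if its $w$-values are $\Qq$-linearly independent over $w(A^\times)$.

\begin{lemma}\label{monomial}
Let $y,y'$ be small tuples in $M$ with the same field type over $\Qp$, and suppose $y$ is independent over $\Qp$. Then $y\mapsto y'$ extends to a partial isomorphism from $g$ to $g'$. The $w$-value group of $\cl(y)$ is spanned over $\Qq$ by $w(y)$.
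\end{lemma}

\begin{proof}
We may assume $y$ is finite. The last assertion follows from Lemma~\ref{rank}. For the first, we show by induction on the $\Qp$-term $t$ that definedness of $t^g(y,\cdot)$ on $\Dd^n$ depends neither on $g$ nor on the choice of $y$ in its field type.

Let $s$ be the subterm in a coefficient test, and suppose that it is defined on the relevant polydisc for all these choices. By saturation, for large $k$ it is defined there at both $y$ and $y'$ for every function in $\mathcal N_k$. Fix $\alpha$. By Lemmas~\ref{interp} and \ref{local}(1), for large $k$ there are $c,c'\approx c_k$ in $M$ with
\begin{equation}\label{pairs}
(s_0,s_\alpha)^g(y)=(s_0,s_\alpha)^{h_k^c}(y),\qquad (s_0,s_\alpha)^{g'}(y')=(s_0,s_\alpha)^{h_k^{c'}}(y').
\end{equation}
Let $F$ be generated by $c_1,\dots,c_{k-1}$ and the parameters of $s$. For large $k$, the tuple $c_k$ is algebraically independent over $F$.

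Let $P=\sum_\mu P_\mu(C)Y^\mu$ be a non-zero polynomial over $F$. By independence of $y$, there is a single $\mu$ with $P_\mu(c_k)\in\Qp^\times$ such that
\[
\frac{P(y,c)}{P_\mu(c_k)y^\mu}\approx1\approx\frac{P(y',c')}{P_\mu(c_k)y'^\mu}.
\]
Hence $(y,c)$ and $(y',c')$ have the same field type over $F$. The resulting elementary map extends to the relative algebraic closure of $F(y,c)$ in $M$, which is $h_k^c$-closed by Lemma~\ref{local}(2). It carries the semialgebraic function $h_k^c$ and its derivatives to those of $h_k^{c'}$. By Lemma~\ref{criterion}, it carries the first pair in (\ref{pairs}) to the second. So the coefficient tests have the same outcome.
\end{proof}

Let $A$ be closed. Call $b\in M\setminus A$ \emph{immediate} over $A$ if $w(b-a)\in w(A^\times)$ for all $a\in A$. An \emph{$A$-disc} is a set $a+r\Dd$ with $a\in A$ and $r\in A^\times$. Since $A$ and $M$ have the same $w$-residue field, each $A$-disc around an immediate $b$ contains an infinitely smaller one around $b$. No point of $A$ lies in all these discs. Any point of $M$ that does lie in all of them is immediate over $A$ and lies in the same $A$-discs as $b$.

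\begin{lemma}\label{immediate}
Let $b$ be immediate over $A$. Then $\cl(Ab)$ has the same value group as $A$. If $\sigma$ is a partial isomorphism on $A$, and $b'\in M$ lies in the $\sigma$-image of every $A$-disc around $b$, then $\sigma$ extends to $\cl(Ab)$ with $b\mapsto b'$.
\end{lemma}

\begin{proof}
In this proof, ``disc'' means ``$A$-disc around $b$''.

\emph{Step 1. If an $A$-term $f$ is defined and not identically zero on a disc, then $f(b)\ne0$ and $f/f(b)\approx1$ on a smaller disc.}

By Lemma~\ref{over}, $f$ has a standard number of zeros. After shrinking, it has the same $d$ zeros, counted with multiplicity, in every smaller disc. If $d=0$, pass to an infinitely smaller disc.

Suppose $d>0$. Take an infinitely smaller disc $a+r\Dd$, with the center $a$ chosen in a disc infinitely smaller again. By Weierstrass preparation, $F(z)=f(a+rz)$ is a constant multiple of $z^d+E(z)$ with $\|E\|$ infinitesimal. Hence $z-F^{(d-1)}(z)/F^{(d)}(0)$ has infinitesimal norm. Applying $\Hh$, we see that $f^{(d-1)}$ has a unique zero in $a+r\Dd$, and that this zero lies in $A$. The same holds for every smaller disc. So a point of $A$ lies in all the discs, a contradiction.

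\emph{Step 2. If $t$ is an $A$-term and $t(b,\cdot)$ is defined on $\Dd^n$, then $t$ is defined on $B\times\Dd^n$ for some disc $B$.}

Use induction on $t$. For $t=\varphi(s)$, Lemma~\ref{over}(2) gives a disc $B$ and a standard $d$ with
\[
\|s(x,\cdot)-s_0(x)\|=\max_{0<|\alpha|\le d}|s_\alpha(x)|\qquad(x\in B).
\]
By Step 1, we can shrink $B$ so that each $s_\alpha$ with $|\alpha|\le d$ vanishes on $B$ or satisfies $s_\alpha/s_\alpha(b)\approx1$ there. Then (\ref{domain}) passes from $b$ to every $x\in B$. The case $t=\Hh z.s$ is the same, using $\|s(x,\cdot)\|$.

By the two steps, every non-zero $t(b)$ has the same valuation as some $t(a)\in A$. By Step 2, $t(b)$ is defined iff $t$ is defined on some disc. The same holds for $b'$ over $\sigma(A)$, and this gives (\ref{iso}).
\end{proof}

\subsection{Extending the value group}

\begin{definition}\label{good}
A $g$-closed field $A$ is \emph{good} if the following hold for every finite tuple $b$ in $M$ that is independent over $A$.
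\begin{enumerate}
\item The $w$-value group of $\cl(Ab)$ is spanned over $\Qq$ by $w(A^\times)$ and $w(b)$.
\item Let $\sigma$ be a partial isomorphism on $A$, from $g$ to any admissible $g'$. If $b'$ realizes the $\sigma$-image of the field type of $b$ over $A$, then $\sigma$ extends with $b\mapsto b'$.
\end{enumerate}
\end{definition}

We will show that every closed field is good. If $A$ is good and $b$ is independent over $A$, then $\cl(Ab)$ is good, as one sees by concatenating tuples. The main point is that $\cl(Ab)$ has no elements immediate over $A$. This is an analogue of the valuation property in o-minimality \cite{DS}. We first prepare for the case where $b$ lies beyond $A$.

Let $C$ be good, and let $b\in M$ satisfy $|b|>|C|$. Choose $R$ with $|C|<R<|b|^{1/m}$ for all $m$. For standard or nonstandard $k$, put
\begin{equation}\label{gk}
g_k(x)=\begin{cases}g(x)&\text{if }|x|\le R,\\ h_k(x)&\text{if }|x|>R.\end{cases}
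\end{equation}
If $k$ is nonstandard, $g_k$ is admissible. By Lemma~\ref{criterion}, the identity on $C$ is then a partial isomorphism from $g$ to $g_k$. It extends with $b\mapsto b$, by goodness.

\begin{lemma}\label{puiseux}
Let $t$ be a $C$-term with $t^g(b)$ defined. For all large standard $k$, the value $t^{g_k}(b)$ is defined, and if it is $C$-bounded then it has a standard part in $C$.
\end{lemma}

\begin{proof}
Consider elements $\beta\in M$ with $\beta^mb\in\Qp^\times$ for some $m\ge1$. They exist for every $m$ and are $C$-infinitesimal. Any finitely many of them are $\Qp$-multiples of powers of a single one.

Say that a function on $\Dd^n$ has an \emph{expansion} if it equals $u\mapsto\beta^iG(\beta,u)$, where $i\in\Zz$, $\beta$ is as above, and:
\begin{itemize}
\item $G(X,u)=\sum_j G_j(u)X^j$ is analytic on $\varepsilon\Dd\times\Dd^n$ for some $\varepsilon\in C^\times$, and is bounded there by an element of $|C|$;
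\item for standard $j$, the function $G_j$ is given on $\Dd^n$ by a $C$-term, interpreted using $g$.
\end{itemize}
By Cauchy's estimates, $\|G(\beta,\cdot)-G_0\|<|C^\times|$. By Lemma~\ref{over}, $\|G_0\|\in|C|$. If $G_0=0$, we can divide $G$ by $X$ and increase $i$. It follows that a $C$-bounded function with an expansion has one with $i=0$. For $n=0$, its standard part is then $G_0\in C$.

So it suffices to prove the following by induction on the $C$-term $t$: if $t^g(b,\cdot)$ is defined on $\Dd^n$, then $t^{g_k}(b,\cdot)$ is defined and has an expansion for all large standard $k$. Definedness holds for all nonstandard $k$, hence for all large standard $k$. Variables, constants, sums and products clearly have expansions.

Let $t=\varphi(s)$. By Definition~\ref{good}(1), $|s^g(b,0)|>|b|^{-m}$ for some $m$. The same inequality holds for $g_k$ when $k$ is nonstandard, hence when $k$ is large. So some standard coefficient in the expansion $\beta^iG$ of $s^{g_k}$ is non-zero, and we may assume $G_0\neq0$. By (\ref{domain}), after shrinking $\varepsilon$ we have $G=a(1+f)$, where $a=G_0(0)\in C^\times$ and $|f|<|p^e|$ throughout.

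If $i=0$, then $\varphi\circ G$ is an expansion. Indeed, $g_k=g$ on $a(1+\mm)$, the primitive $\varphi$ is $C$-bounded on $a(1+p^e\mm)$, and the coefficients are polynomials in the $G_j$ and the $\varphi^{(m)}(G_0)$.

If $i\ne0$, then $g_k$ is $0$ or $h_k$ on the disc of $\beta^ia$. So for every primitive $\varphi$,
\[
\varphi(\beta^ia(1+f))=\sum_\nu d_\nu(1+f)^{q_\nu}.
\]
The sum is finite, $q_\nu\in\Qq$, and each $d_\nu$ is an element of $C$ times an integer power of some $\beta'$ as above. Each $(1+f)^{q_\nu}$ is an integer power of a primitive applied to $1+f$, so the case $i=0$ applies.

Finally let $t=\Hh z.s$. Then $s^{g_k}$ has an expansion $G$ with $i=0$ and $\|G_0\|\le|p|$. After shrinking $\varepsilon$, we have $|G|\le|p|$ throughout. The fixed point of $G$ in $z$ is a bounded analytic function of $(X,u)$. Its constant coefficient is $\Hh z.G_0$, and its other standard coefficients are $C$-terms by implicit differentiation.
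\end{proof}

\begin{lemma}\label{valprop}
If $A$ is good and $b$ is a finite tuple independent over $A$, then no element of $\cl(Ab)$ is immediate over $A$.
\end{lemma}

\begin{proof}
Take a counterexample $z\in\cl(Ab_1\dots b_n)$ with $n$ least. The field $C=\cl(Ab_1\dots b_{n-1})$ is good. None of its points lies in all the $A$-discs around $z$, so $z$ is immediate over $C$. Rename $b_n$ as $b$, and write $z=t(b)$ for a $C$-term $t$.

Split $C^\times$ into two \emph{sides}, according as $v(x)<v(b)$ or $v(x)>v(b)$. Every non-zero polynomial over $C$ has one monomial that is infinitely larger than the others at $b$. So the field type of $b$ over $C$ is determined by the cut of $v(b)$ and the $P_n$-cosets of $b$. Each side is closed under multiplication by $\Qq^\times$, so this type is finitely satisfiable in each non-empty side.

Fix a non-empty side $S$. Let $b'$ have the same field type as $b$ over $C$, with its field type over $C(b)$ finitely satisfiable in $S$. Then $(b,b')$ is independent over $C$: a relation $v(b'^i)=v(cb^j)$ forces $j=0$ by finite satisfiability, and then $i=0$.

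By goodness, $t(b')$ is defined and lies in all the $C$-discs around $z$. Also, $x=b'$ satisfies either $t(x)=z$ or an equation
\begin{equation}\label{slope}
v(t(b)-t(x))=\gamma+qv(b)+rv(x),\qquad \gamma\in\Qq\otimes v(C^\times),\quad q,r\in\Qq.
\end{equation}
By goodness again, this condition follows from the field type of $b'$ over $C(b)$. It is internal, so it holds on a $C(b)$-semialgebraic set $Y\ni b'$.

Take $x\in Y\cap S$. Then $t(x)\in C$, so $t(x)\ne z$ and the condition is (\ref{slope}). As $z$ is immediate, $q=0$. Moreover $v(z-t(b'))>v(z-t(x))$, and so
\[
r\,(v(b')-v(x))>0.
\]
Thus $r>0$ if $v(S)<v(b)$, and $r<0$ if $v(S)>v(b)$.

Let $\lambda=p^{m!}$ with $m$ large. Considering dominant monomials again, we have $\lambda b'\in Y$. Since $r\ne0$, equation (\ref{slope}) gives
\[
v(t(\lambda b')-t(b'))=\gamma+rv(b')+\min(0,rv(\lambda)).
\]
By goodness, the same equation holds for $b$. If both sides were non-empty, we could use a common $\lambda$ and obtain two such equations with different $r$. This would contradict the independence of $b$.

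So one side is empty. Replacing $b$ by $1/b$ if needed, we may assume $|b|>|C|$ and $r<0$. Define $g_k$ by (\ref{gk}). By goodness, (\ref{slope}) holds for $t^{g_k}$ whenever $k$ is nonstandard and $x$ has the field type of $b'$ over $C(b)$. By saturation, after shrinking $Y$, it holds for all large standard $k$ and all $x\in Y$. For $x\in Y\cap C$, Lemma~\ref{local}(1) gives $t^{g_k}(x)=t^g(x)\in C$. Therefore
\[
v(t^{g_k}(b)-z)\ge\gamma+rv(x)\qquad(x\in Y\cap C).
\]
The right side exceeds any given element of $v(C^\times)$ for suitable $x$. So $t^{g_k}(b)-z$ is $C$-infinitesimal. By Lemma~\ref{puiseux}, $z$ has a standard part in $C$. This is impossible for an immediate element.
\end{proof}

\begin{proposition}\label{allgood}
Every closed field $A$ is good.
\end{proposition}

\begin{proof}
Choose $y$ in $A$ such that $w(y)$ is a $\Qq$-basis of $w(A^\times)$. The field $\cl(y)$ is good by Lemma~\ref{monomial}. We reach $A$ from it by repeatedly adjoining immediate elements and taking unions of chains. Unions preserve goodness. So it suffices to show that if $B$ is good and $z$ is immediate over $B$, then $\cl(Bz)$ is good.

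Let $b$ be independent over $\cl(Bz)$. By Lemma~\ref{valprop}, no point of $\cl(Bb)$ lies in all the $B$-discs around $z$. Hence $z$ is immediate over $\cl(Bb)$, and every $\cl(Bb)$-disc around $z$ contains a $B$-disc around $z$. Lemma~\ref{immediate} now gives Definition~\ref{good}(1).

For (2), let $\sigma$ and $b'$ be given. Extend $\sigma\restriction B$ with $b\mapsto b'$, using goodness of $B$. Then extend with $z\mapsto\sigma z$, using Lemma~\ref{immediate}. The result agrees with $\sigma$ on $\cl(Bz)$.
\end{proof}

We regard $(M,g)$ as an expansion of the field $M$ by a function, with $g(0)=0$.

\begin{theorem}\label{pmin}
Let $A$ be $g$-closed, and suppose $g$ and $g'$ agree on $A^\times(1+\mm)$. If $b,b'\in M$ have the same field type over $A$, then
\[
(M,g,b)\equiv_A(M,g',b').
\]
In particular, $(\Qp,h)$ is $P$-minimal, and $(M,g)\equiv_{\Qp}(M,h)$ for every admissible $g$.
\end{theorem}

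\begin{proof}
Let $\sigma$ be any partial isomorphism, with domain $B$, and let $x\in M\setminus B$. Either $x$ is immediate over $B$, or $x-a$ is independent over $B$ for some $a\in B$. By Lemma~\ref{immediate} and Proposition~\ref{allgood}, we can extend $\sigma$ by sending $x$ to any realization of the corresponding field type. Such realizations exist by saturation. So the partial isomorphisms form a back-and-forth system, and are elementary.

The identity on $A$ is a partial isomorphism by Lemma~\ref{criterion}. This proves the first assertion. Taking $g=g'=h$ and using compactness, we see that every definable subset of $M$ is semialgebraic. As $(M,h)$ is an $\aleph_0$-saturated extension of $(\Qp,h)$, the theory is $P$-minimal. Finally, $\Qp$ is $g$-closed by Lemma~\ref{rank}, which gives the last assertion.
\end{proof}

\section{The counterexamples}\label{examples}

Any reduct of $(\Qp,h)$ that retains the field structure is $P$-minimal. We consider two such reducts.

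\subsection{Balls as codes of definable types}

Let $E(x,y)$ be the relation $|y-h(x)|\le1$.

\begin{theorem}\label{ex1}
In every model $K$ of the theory of $(\Qp,+,\times,E)$, every element of $K/\Oo$ is the code of a definable $2$-type. Over any small set of reals in the monster model, some of these codes are not interalgebraic with any real tuple.
\end{theorem}

\begin{proof}
Consider the non-empty sets
\[
X_{a,n,\gamma}=\{(x,y): v(x)\le\gamma,\ x\in P_n,\ E(x,y-a)\}.
\]
First work in $M$. Let $A$ be a small $h$-closed field containing $\Qp$ and $a$. Fix $x_0\in\bigcap_nP_n$ with $|x_0|>|A|$. Suppose $(x,y)\in X_{a,n,\gamma}$ for all $n$ and all $\gamma\in v(A^\times)$. Then $x$ and $x_0$ have the same field type over $A$.

Put $\eta=y-a-h(x)$ and $g=h+\eta\mathbf 1_{|\cdot|>|px|}$. This function is admissible, agrees with $h$ on $A^\times(1+\mm)$, and defines the same relation $E$. Moreover $y=a+g(x)$. By Theorem~\ref{pmin}, $(x,y)$ has the same type over $A$ in $(M,E)$ as $(x_0,a+h(x_0))$.

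Let $\varphi(x,y,z)$ be a formula of the reduct. It follows that, for all $a,c$ in $M$, the formula $\varphi(x,y,c)$ has constant truth value on some $X_{a,n,\gamma}$. By saturation, one $n$ works for all $a,c$. This is a first-order statement, so it holds in $K$.

Therefore, for $a\in K$, the sets $X_{a,n,\gamma}$ generate a complete type $q_a$ over $K$. Its $\varphi$-definition is $\exists\gamma\,\forall(x,y)\in X_{a,n,\gamma}\ \varphi(x,y,z)$, which depends only on $a+\Oo$. Conversely,
\[
a+\Oo=\{a'\in K:E(x,y-a')\in q_a\}.
\]
So $a+\Oo$ is the code of $q_a$.

Now let $C$ be a small set of reals, and choose a coset $B$ of $\Oo$ outside $\acl^\eq(C)$. Let $e$ be a real element of $\acl^\eq(C,B)$. Choose $a\in B\setminus\acl(Ce)$. Then $e\in\acl(Ca)$, so $e\in\acl(C)$ by exchange. Hence $B$ is not interalgebraic over $C$ with a real tuple.
\end{proof}

\subsection{A $\Gamma$-family in no definable type}

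For non-zero $x,x'$, let $Q(x,x',z)$ be the relation
\[
|z-h(x)+h(x')|\le\max(|x|^{-1},|x'|^{-1}).
\]
Since $h(1)=0$, the formula $Q(x,1,y)$ says $|y-h(x)|\le1$ when $|x|\ge1$. So $(\Qp,+,\times,Q)$ defines the $\Gamma$-family
\[
Z_\gamma=\{(x,y): v(x)\le\min(0,-\gamma),\ |y-h(x)|\le1\}.
\]

\begin{theorem}\label{ex2}
In $(\Qp,+,\times,Q)$, the family $\{Z_\gamma\}$ extends to no definable type over $\Qp$. For $\gamma>\Zz$, the formula $(x,y)\in Z_\gamma$ does not fork over $\Qp$, but lies in no global $\Qp$-definable type.
\end{theorem}

\begin{proof}
Suppose $q\in S_2(\Qp)$ is definable and extends the family. Realize it by $(x,y)\in M^2$, and let $\eta\in\Zp$ be the standard part of $y-h(x)$. For $x'\in\Qp^\times$ and $y'\in\Qp$, the relation $Q(x,x',y-y')$ holds exactly when
\begin{equation}\label{branch}
|y'-h(x')-\eta|\le|x'|^{-1}.
\end{equation}
So (\ref{branch}) is equivalent to a formula $\psi(x',y')$ of the reduct, with parameters in $\Qp$. This equivalence persists in $(M,h)$.

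Take a non-zero infinitesimal $\varepsilon\in M$, and put $g=h+\varepsilon\mathbf 1_{|\cdot|>|\varepsilon|^{-1}}$. This function is admissible. It defines the same relation $Q$ as $h$. Indeed, $g(x)-g(x')$ differs from $h(x)-h(x')$ only if one argument has absolute value at most $|\varepsilon|^{-1}$, and then the tolerance in $Q$ is at least $|\varepsilon|$.

By Theorem~\ref{pmin}, $(M,g)\equiv_{\Qp}(M,h)$. So the same set $\psi(M)$ is also defined by (\ref{branch}) with $g$ in place of $h$. But if $|x'|>|\varepsilon|^{-1}$, the point $(x',h(x')+\eta)$ satisfies (\ref{branch}) for $h$ and not for $g$. This is a contradiction.

Finally, the family is nested, so $Z_\gamma$ does not divide over $\Qp$. In an NIP theory, forking equals dividing over models \cite{CK}. If $\gamma>\Zz$, a global $\Qp$-definable type containing $Z_\gamma$ would restrict to a definable type over $\Qp$ extending the family.
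\end{proof}

The set $Z_0$ is closed and unbounded. However, every definable type over $\Qp$ on $Z_0$ is bounded, and so specializes to a point of $Z_0$. Thus the notions of definable compactness shown to be equivalent in \cite[Theorem~1.14]{AGJ} can differ in a $P$-minimal field.

\section{Open problems}

Skolem functions suffice for real codes, but we have no characterization of the $P$-minimal theories in which real codes exist. We also do not know whether, without Skolem functions, every downward directed definable family of non-empty sets is refined by a $\Gamma$-family. Theorem~\ref{ex2} shows that one cannot prove this by first extending the family to a definable type.

\end{document}
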